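\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SPR}{\operatorname{SPR}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Short Analysis of Equilibrium Computation\\ in Games with Stochastic Action Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Game with Stochastic Action Sets (GSAS), each player must choose from a random subset of their actions. For two-player zero-sum (2p0s) GSAS with independent availabilities, Schwarz, Li, Sim and Ling gave a procedure that computes an approximate Nash equilibrium (NE) described by one weight per action. Their main theorem states that after $T$ rounds, the squared saddle point residual (SPR) is $O(1/(p\sqrt T)+1/(p^2T))$ with probability at least $1-p$. We give a short, self-contained proof of this theorem, for the same algorithms and parameters and with the same dependence on the number of actions. It uses two elementary inequalities for the log-sum-exp function, second moments, and one application of Markov's inequality. In a separate argument, we show that the expected SPR of the procedure is in fact $O(\log T/\sqrt T)$, improving on the previous $T^{-1/4}$ rate.
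\end{abstract}

\section{Introduction}\label{sec:intro}
Players in a game do not always control which of their actions they can use. A courier may find some roads closed, and a defender may find some sensors offline, without the opponent knowing which ones. \citet{schwarz2026a} model such situations as Games with Stochastic Action Sets (GSAS): Nature privately gives each player $i$ a random subset $S_i$ of their action set $A_i$, and the player acts within $S_i$.

A strategy in a GSAS must say what to do for exponentially many subsets. Nevertheless, \citet{schwarz2026a} showed that two-player zero-sum (2p0s) GSAS with independent availabilities have approximate Nash equilibria (NE) that are \emph{compact}: each player keeps one weight per action and plays the available actions in proportion to their weights. They compute these weights from samples in two stages. A regret minimizer, CAT-FTPL, finds how often each action should be played. Robust stochastic approximation (RSA) then fits weights to these frequencies. Their main theorem (Theorem~5.8 there) states that after $T$ rounds of each stage, with probability at least $1-p$, the saddle point residual (SPR) of the output satisfies
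\begin{equation}\label{eq:original}
  \SPR^2\le O\Big(\frac{1}{p\sqrt T}+\frac1{p^2T}\Big).
\end{equation}
The statement hides factors polynomial in $K=\max_i|A_i|$, and its proof gives the factor $K\log K$.

\paragraph{Our contributions.}
Our primary contribution is a simpler proof of \eqref{eq:original}, stated as Theorem~\ref{thm:main} and given in full in Appendix~\ref{app:proofs}. It removes three parts of the original argument.
First, we \textbf{use no exponential moments}. The original proof controls the best comparator in hindsight through the moment generating function of the loss estimator. Since no strategy can play an action more often than it is available, Cauchy--Schwarz controls all comparators at once, using a second moment that the regret analysis needs anyway.
Second, we \textbf{replace the strongly convex analysis of RSA by one identity}. The original proof bounds the iterates by one induction and their distance to the optimum by another, then sums over a suffix and appeals to a Hessian bound. Once centered and rescaled, the iterates are just weighted partial sums of differences of probability vectors, and it suffices to expand their squared norm.
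Third, we \textbf{need no tail bound on the regret}. Regret can be negative, so the original proof has a separate proposition that estimates the positive part of each error term. We add the two regrets first. Their normalized sum lies in $[0,2]$, so the whole analysis can be done in expectation.

The proof has two by-products. The existence of compact representations follows without matrix scaling. Also, the identity for RSA leads to a faster rate (Theorem~\ref{thm:fast}). \citet{schwarz2026a} asked for a stochastic approximation procedure that improves on \eqref{eq:original}, and we show that their own procedure does.

\section{Related Work}\label{sec:related}

\paragraph{Stochastic action sets.}
The model and both algorithms are due to \citet{schwarz2026a}, who extended them to extensive-form games in \citet{schwarz2026b}. We know of no other proof of \eqref{eq:original}. From their proof we keep the split into a regret term and a fitting term, the potential $\Phi$ and its basic inequalities, the first two moments of the loss estimator, and the regularized target with its bias bound (Lemma~\ref{lem:target}). We prove each of these below. Compact strategies are Luce choice rules, and \citet{azrieli2025} studied the marginals they can induce under random menus.

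\paragraph{Sleeping bandits.}
Regret against rankings was studied by \citet{kanade2009} and \citet{kleinberg2010}. The estimator in CAT-FTPL builds on \citet{neu2014}, \citet{neu2016} and \citet{kocak2014}. Our regret proof starts from the usual potential argument for exponential weights \citep{cesa2006}. Bounding the accumulated noise uniformly over comparators is a familiar step in stochastic saddle point problems \citep{nemirovski2009}; we do so in a norm weighted by availability.

\paragraph{Stochastic approximation.}
The original RSA analysis follows \citet{nemirovski2009} and \citet{rakhlin2012}. Our rescaling is a variant of the weighted telescoping sum of \citet{lacoste2012}, arranged so that no bound on the iterates is needed. The faster rate follows the plan of \citet{polyak1992} and \citet{bach2014}, which compares the gradient at the average with the average gradient. Bach makes this comparison through generalized self-concordance. We use the AM--GM inequality, together with the known fact that a softmax of averaged scores is a normalized geometric mean \citep[see, e.g.,][]{baldi2014}.

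\section{Games with Stochastic Action Sets}\label{sec:prelims}

\paragraph{Notation.}
We write $\Delta(A)$ for the probability vectors on a finite set $A$. Squares, quotients, exponentials and inequalities of vectors are coordinatewise. Logarithms are natural. From here on, $O(\cdot)$ hides only absolute constants.

\begin{definition}[2p0s-GSAS]
A \emph{2p0s-GSAS} consists of finite action sets $A_1,A_2$, payoffs $u_1=-u_2:A_1\times A_2\to[-1,1]$, and a distribution $\rho$ over pairs of nonempty sets $S_1\subseteq A_1$, $S_2\subseteq A_2$. A \emph{strategy} $\pi_i$ assigns to each $S_i$ a vector $\pi_i(S_i)\in\Delta(A_i)$ supported on $S_i$.
\end{definition}

We work under the standing assumption of \citet{schwarz2026a}.

\begin{assumption}\label{ass:product}
The sets $S_1\sim\rho_1$ and $S_2\sim\rho_2$ are independent.
\end{assumption}

The \emph{marginal} of $\pi_i$ is $\mu_i=\E_{S_i\sim\rho_i}[\pi_i(S_i)]$. These \emph{implementable} marginals form a compact convex set $M_i$, being a linear image of a product of simplices. By independence, expected payoffs are the bilinear forms $U_i(\mu_1,\mu_2)=\sum_{a_1,a_2}\mu_1(a_1)\mu_2(a_2)u_i(a_1,a_2)$. As usual, $-i$ denotes the opponent of player $i$.

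\begin{definition}[SPR]
The \emph{saddle point residual} of strategies with marginals $\mu_1,\mu_2$ is
\[
  \SPR(\mu_1,\mu_2)=\max_{\nu\in M_1}U_1(\nu,\mu_2)-\min_{\nu\in M_2}U_1(\mu_1,\nu).
\]
\end{definition}

This is the sum of the two players' best gains from deviating, so strategies with $\SPR\le\epsilon$ form an $\epsilon$-NE. Since $|u_1|\le1$, the SPR lies in $[0,2]$ on $M_1\times M_2$ and is $1$-Lipschitz in each argument for the $\ell_1$-norm. We assume $|A_i|\ge2$ and $T\ge2$. Nothing is lost: a player with one action contributes no error, and for $T=1$ our theorems follow from $\SPR\le2$.

\section{Properties of Compact Strategies}\label{sec:compact}

Whenever one player is fixed, we drop the index $i$ and put $d=|A|$. For $\theta\in\R^A$, define
\[
  \pi_\theta(a\mid S)=\frac{\one\{a\in S\}\,e^{\theta(a)}}{\sum_{b\in S}e^{\theta(b)}},\qquad
  m(\theta)=\E_{S}[\pi_\theta(S)],\qquad
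  \Phi(\theta)=\E_{S}\Big[\log\sum_{a\in S}e^{\theta(a)}\Big],
\]
where $S$ is the player's random availability set. Thus $\pi_\theta$ is the compact strategy with weights $w\propto e^\theta$, and $m(\theta)\in M$ is its marginal. The same two inequalities serve both stages of the procedure.

\begin{lemma}\label{lem:potential}
The function $\Phi$ is convex, $\nabla\Phi=m$, and $\Phi(0)\le\log d$. For all $\theta\in\R^A$, $\nu\in M$ and $x\in\R^A_{\ge0}$,
\begin{gather}
  \ip{\nu,\theta}\le\Phi(\theta)\le\ip{m(\theta),\theta}+\log d,\label{eq:sandwich}\\
  \Phi(\theta-x)\le\Phi(\theta)-\ip{m(\theta),x}+\tfrac12\ip{m(\theta),x^2}.\label{eq:step}
\end{gather}
\end{lemma}

The equation $m(\theta)=\tilde\mu$ need not have a solution, but a regularized version always does.

\begin{lemma}[Regularized target]\label{lem:target}
For every $\tilde\mu\in\Delta(A)$ and $\lambda>0$ there is a $\theta^*$ whose marginal $\mu^*=m(\theta^*)$ satisfies $\mu^*+\lambda\theta^*=\tilde\mu$. Moreover, for every $\mu\in M$,
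\[
  \|\mu^*-\mu\|_2^2\le\|\tilde\mu-\mu\|_2^2+2\lambda\log d.
\]
\end{lemma}

\begin{remark}
Taking $\tilde\mu=\mu$ and $\lambda\to0$ shows that compact strategies approximate every implementable marginal. This is the representation theorem of \citet[Theorem~4.5]{schwarz2026a}, proved there by matrix scaling.
\end{remark}

\section{Computing Equilibria in GSAS}\label{sec:compute}

We now describe the two algorithms of \citet{schwarz2026a}, with their parameters, and state one estimate for each. The proofs are in the appendix.

\subsection{Regret minimization in GSAS}

\paragraph{CAT-FTPL.}
Each player sets $\eta=\gamma=\sqrt{\log d/(dT)}$ and $z_1=0$. In round $t=1,\dots,T$, the player observes a fresh availability set $S_t$ and, simultaneously with the opponent, draws an action from $\pi_{z_t}(S_t)$. (The original draws it using Gumbel perturbations, which gives the same distribution.) For $a\in S_t$, the player sees the loss $\ell_t(a)=\frac12(1-u_i(a,a_{-i}^t))\in[0,1]$ against the opponent's action $a^t_{-i}$. The update is
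\[
  \hat\ell_t(a)=\one\{a\in S_t\}\,\ell_t(a)\,\frac{H_t(a)}{1+\gamma},\qquad z_{t+1}=z_t-\eta\hat\ell_t.
\]
Here $H_t(a)$ counts independent trials up to and including the first success. A trial succeeds if a freshly sampled availability set contains $a$, or if an independent coin of bias $\gamma/(1+\gamma)$ lands heads. The output is the \emph{empirical marginal} $\tilde\mu=\frac1T\sum_t\pi_{z_t}(S_t)$.

Let $\mu_t=m(z_t)$ and $\bar\mu=\frac1T\sum_t\mu_t\in M$. Restoring the player index, define the regret
\[
  R_i=\max_{\nu\in M_i}\sum_{t=1}^T\big[U_i(\nu,\mu_{-i,t})-U_i(\mu_{i,t},\mu_{-i,t})\big].
\]

\begin{proposition}\label{prop:regret}
A player $i$ with $d$ actions who runs CAT-FTPL has
\[
  \E[R_i]\le2\Big(\frac{\log d}{\eta}+(\eta+\gamma)dT+\sqrt{2dT}\Big)\le10\sqrt{dT\log d}.
\]
\end{proposition}

The comparator ranges over all strategies, so this also bounds the ranking regret. The original bound has $(\log d)/\gamma$ in place of $\sqrt{2dT}$; ours does not deteriorate as $\gamma\to0$.

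\subsection{Computing compact equilibria in GSAS}

\paragraph{RSA.}
Given $\tilde\mu\in\Delta(A)$, set $\lambda=T^{-1/2}$ and $\theta_1=0$. For $t=1,\dots,T$, draw a fresh availability set $S'_t$, put $P_t=\pi_{\theta_t}(S'_t)$, and update
\[
  \theta_{t+1}=\theta_t+\eta_t(\tilde\mu-P_t-\lambda\theta_t),\qquad\eta_t=\frac{2}{\lambda(t+1)}.
\]
With $s=\lfloor T/2\rfloor+1$ and $\alpha_t=\eta_t/\sum_{k=s}^T\eta_k$, let $\tilde\theta=\sum_{t=s}^T\alpha_t\theta_t$. The output is the weight vector $\tilde w\propto e^{\tilde\theta}$, whose marginal we denote by $\hat\mu=m(\tilde\theta)$.

\begin{proposition}\label{prop:rsa}
Fix an input $\tilde\mu\in\Delta(A)$, and let $\mu^*$ be given by Lemma~\ref{lem:target} with $\lambda=T^{-1/2}$. Then $\E\|\hat\mu-\mu^*\|_1^2=O(1/\sqrt T)$.
\end{proposition}

Intuitively, a multiple of $\theta_t-\theta^*$ performs a random walk with steps $t(\mu^*-P_t)$. Any discrepancy between $m(\theta_t)$ and $\mu^*$ pulls the squared norm of the walk down. As a squared norm cannot become negative, the total discrepancy is small. The two propositions give the main theorem.

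\begin{theorem}\label{thm:main}
In a 2p0s-GSAS satisfying Assumption~\ref{ass:product}, let both players run CAT-FTPL for $T$ rounds and then run RSA on their empirical marginals. With $K=\max_i|A_i|$,
\[
  \E\big[\SPR(\hat\mu_1,\hat\mu_2)^2\big]=O\Big(\frac{K\log K}{\sqrt T}\Big).
\]
Hence for every $p\in(0,1)$, with probability at least $1-p$, we have $\SPR(\hat\mu_1,\hat\mu_2)^2=O\big(K\log K/(p\sqrt T)\big)$.
\end{theorem}

This proves \eqref{eq:original}, without needing its second term. The next result improves the dependence on $T$. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fast}
In the setting of Theorem~\ref{thm:main}, $\E[\SPR(\hat\mu_1,\hat\mu_2)]=O(K^2\log(KT)/\sqrt T)$. Moreover, for every $p\in(0,1)$, with probability at least $1-p$,
\[
  \SPR(\hat\mu_1,\hat\mu_2)=O\Big(\frac{\sqrt{K\log K}}{p\sqrt T}+\frac{K^2\log(KT)}{\sqrt T}\Big).
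\]
Conversely, there is a game with $K=2$ in which $\E[\SPR(\hat\mu_1,\hat\mu_2)]\ge(\frac18\log T-O(1))/\sqrt T$.
\end{theorem}

\section{Discussion and Future Work}
Second moments suffice to analyze both stages of the procedure, and for fixed $K$ its worst-case expected SPR is of order $\log T/\sqrt T$. Natural next questions are (i) whether the factor $K^2$ in Theorem~\ref{thm:fast} can be reduced, (ii) whether the dependence on $1/p$ can be made logarithmic, and (iii) whether the same arguments apply to the extensive-form model of \citet{schwarz2026b}.

\appendix
\section*{Appendix}
Appendix~\ref{app:proofs} contains the whole proof of Theorem~\ref{thm:main}. Appendix~\ref{app:fast} proves the faster rate.

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:potential}}
\begin{proof}
As an average of log-sum-exp functions, $\Phi$ is convex. Differentiating gives $\nabla\Phi=m$, and $\Phi(0)=\E\log|S|\le\log d$. A strategy plays only available actions, so
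\[
  \ip{\nu,\theta}\le\E_S\max_{a\in S}\theta(a)\le\Phi(\theta)\le\Phi(0)+\ip{m(\theta),\theta},
\]
where the last step is convexity. For $x\ge0$, the bounds $\log y\le y-1$ and $e^{-x}\le1-x+x^2/2$ give
\[
  \Phi(\theta-x)-\Phi(\theta)=\E_S\log\ip{\pi_\theta(S),e^{-x}}\le\ip{m(\theta),-x+x^2/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}
\begin{proof}
Let $\theta^*$ minimize the coercive function $\Phi(\theta)-\ip{\tilde\mu,\theta}+\frac\lambda2\|\theta\|_2^2$. Its gradient $\mu^*-\tilde\mu+\lambda\theta^*$ vanishes there. By \eqref{eq:sandwich}, $\ip{\mu^*-\mu,\theta^*}\ge-\log d$, so
\[
  \|\tilde\mu-\mu\|_2^2=\|(\mu^*-\mu)+\lambda\theta^*\|_2^2\ge\|\mu^*-\mu\|_2^2-2\lambda\log d.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regret}}
\begin{proof}
Let $q(a)=\Pr(a\in S)$, so that $\nu\le q$ for every $\nu\in M$. Let $\E_t$ denote expectation given the history before round $t$, and put $\bar\ell_t=\E_t\ell_t$. Then $R_i=2\max_{\nu\in M}\sum_t\ip{\mu_t-\nu,\bar\ell_t}$.

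Given the history, $S_t$, $\ell_t$ and $H_t(a)$ are independent. The count $H_t(a)$ is geometric with parameter $r=(q(a)+\gamma)/(1+\gamma)$, so it has mean $1/r$ and second moment at most $2/r^2$. Hence
\begin{equation}\label{eq:moments}
  \E_t\hat\ell_t=\frac{q\,\bar\ell_t}{q+\gamma},\qquad
  \E_t\ip{q,\hat\ell_t^2}\le\sum_a\frac{2q(a)^2}{(q(a)+\gamma)^2}\le2d.
\end{equation}
Write $\bar\ell_t=\hat\ell_t+b_t-\xi_t$, with bias $b_t=\gamma\bar\ell_t/(q+\gamma)\ge0$ and noise $\xi_t=\hat\ell_t-\E_t\hat\ell_t$. We bound the three contributions to $\sum_t\ip{\mu_t-\nu,\bar\ell_t}$ by quantities that do not depend on $\nu\in M$.

\emph{Estimated losses.} Summing \eqref{eq:step} with $x=\eta\hat\ell_t$, and using \eqref{eq:sandwich} and $\mu_t\le q$,
\[
  -\eta\sum_t\ip{\nu,\hat\ell_t}\le\Phi(z_{T+1})\le\log d-\eta\sum_t\ip{\mu_t,\hat\ell_t}+\frac{\eta^2}2\sum_t\ip{q,\hat\ell_t^2}.
\]
Thus $\sum_t\ip{\mu_t-\nu,\hat\ell_t}\le\frac{\log d}\eta+\frac\eta2\sum_t\ip{q,\hat\ell_t^2}$, and the right side has mean at most $\frac{\log d}\eta+\eta dT$.

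\emph{Bias.} We have $\sum_t\ip{\mu_t-\nu,b_t}\le\sum_t\ip{q,b_t}\le\gamma dT$.

\emph{Noise.} The contribution is $\ip{\nu,N}-\sum_t\ip{\mu_t,\xi_t}$, where $N=\sum_t\xi_t$. The second term has mean zero. For the first, Cauchy--Schwarz gives
\[
  \ip{\nu,N}\le\ip{\nu,N^2}^{1/2}\le\ip{q,N^2}^{1/2}.
\]
Martingale increments are orthogonal, so $\E\ip{q,N^2}=\sum_t\E\ip{q,\xi_t^2}\le2dT$ by \eqref{eq:moments}. The right side therefore has mean at most $\sqrt{2dT}$.

Adding the three bounds gives the first inequality. With the chosen $\eta$ and $\gamma$, the bound equals $6\sqrt{dT\log d}+2\sqrt{2dT}$, which is at most $10\sqrt{dT\log d}$ for $d\ge2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rsa}}
\begin{proof}
Let $D(\theta)=\Phi(\theta)-\Phi(\theta^*)-\ip{\mu^*,\theta-\theta^*}$. This function is convex and nonnegative, and
\begin{equation}\label{eq:D}
  \tfrac18\|m(\theta)-\mu^*\|_1^2\le D(\theta)\le\ip{m(\theta)-\mu^*,\theta-\theta^*}.
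\end{equation}
The upper bound is convexity of $\Phi$. For the lower bound, a Pinsker-type inequality, put $\delta=\frac12\|m(\theta)-\mu^*\|_1$ and $x=\delta\one\{m(\theta)>\mu^*\}$. Then \eqref{eq:step} gives $0\le D(\theta-x)\le D(\theta)-\delta^2+\delta^2/2$.

Since $\tilde\mu=\mu^*+\lambda\theta^*$, the RSA update reads $\theta_{t+1}-\theta^*=\frac{t-1}{t+1}(\theta_t-\theta^*)+\eta_t(\mu^*-P_t)$. In terms of $X_t=\frac\lambda2t(t-1)(\theta_t-\theta^*)$, this is the identity
\begin{equation}\label{eq:walk}
  X_{t+1}=X_t+t(\mu^*-P_t),\qquad X_1=0.
\end{equation}
Given the past, $P_t$ has mean $m(\theta_t)$. Also $\|\mu^*-P_t\|_2^2\le2$, as both are probability vectors. Squaring \eqref{eq:walk} and using the upper bound in \eqref{eq:D} gives
\[
  \E\|X_{t+1}\|_2^2\le\E\|X_t\|_2^2-\lambda t^2(t-1)\,\E D(\theta_t)+2t^2.
\]
Summing, for every $n\le T$,
\begin{equation}\label{eq:energy}
  \E\|X_{n+1}\|_2^2+\lambda\sum_{t=1}^nt^2(t-1)\,\E D(\theta_t)\le2T^3.
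\end{equation}
The window $s\le t\le T$ has at least $T/2$ indices, and its step sizes differ by a factor of at most $2$, so $\alpha_t\le4/T$. In this window $t\ge T/2$ and $t-1\ge T/3$, so $t^2(t-1)\ge T^3/12$. By convexity of $D$ and \eqref{eq:energy},
\begin{equation}\label{eq:avgD}
  \E D(\tilde\theta)\le\sum_{t=s}^T\alpha_t\,\E D(\theta_t)\le\frac4T\cdot\frac{12}{T^3}\cdot\frac{2T^3}\lambda=\frac{96}{\sqrt T}.
\end{equation}
The lower bound in \eqref{eq:D}, at $\theta=\tilde\theta$, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $\epsilon=\SPR(\bar\mu_1,\bar\mu_2)$. Since $U_1=-U_2$ is bilinear, $T\epsilon=R_1+R_2$. As $\epsilon\in[0,2]$, Proposition~\ref{prop:regret} gives $\E\epsilon^2\le2\,\E\epsilon=O(\sqrt{K\log K/T})$.

For each player, $\tilde\mu-\bar\mu$ is the average of the $T$ martingale differences $\pi_{z_t}(S_t)-\mu_t$. Each is a centered probability vector, so its expected squared norm is at most $1$. Hence $\E\|\tilde\mu-\bar\mu\|_2^2\le1/T$, and Lemma~\ref{lem:target} gives
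\[
  \E\|\mu^*-\bar\mu\|_1^2\le K\Big(\frac1T+\frac{2\log K}{\sqrt T}\Big).
\]
Proposition~\ref{prop:rsa}, applied conditionally on the first stage, gives $\E\|\hat\mu-\mu^*\|_1^2=O(1/\sqrt T)$. Finally, the Lipschitz property of the SPR yields
\begin{equation}\label{eq:split}
  \SPR(\hat\mu_1,\hat\mu_2)\le\epsilon+\sum_{i=1}^2\big(\|\hat\mu_i-\mu_i^*\|_1+\|\mu_i^*-\bar\mu_i\|_1\big).
\end{equation}
Each of the five terms has second moment $O(K\log K/\sqrt T)$, and hence so does their sum. Markov's inequality gives the probability bound.
\end{proof}

\section{Proof of the Faster Rate (Theorem~\ref{thm:fast})}\label{app:fast}

We sharpen the two norms in \eqref{eq:split}. Fix a player and an input $\tilde\mu\in\Delta(A)$, and keep the notation of the proof of Proposition~\ref{prop:rsa}.

\begin{lemma}\label{lem:fastnoise}
$\E\|\hat\mu-\mu^*\|_1=O(\sqrt{d/T})$.
\end{lemma}
\begin{proof}
All sums over $t$ run from $s$ to $T$. For a set $S$, let $\Phi_S(\theta)=\log\sum_{a\in S}e^{\theta(a)}$ and $J_S=\sum_t\alpha_t\Phi_S(\theta_t)-\Phi_S(\tilde\theta)\ge0$. By AM--GM, coordinatewise,
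\[
  \sum_t\alpha_t\pi_{\theta_t}(S)\ge\prod_t\pi_{\theta_t}(S)^{\alpha_t}=e^{-J_S}\pi_{\tilde\theta}(S)\ge(1-J_S)\,\pi_{\tilde\theta}(S).
\]
So the probability vectors $\pi_{\tilde\theta}(S)$ and $\sum_t\alpha_t\pi_{\theta_t}(S)$ are within $2J_S$ in $\ell_1$. Since $\Phi-D$ is affine, $\E_SJ_S=\sum_t\alpha_tD(\theta_t)-D(\tilde\theta)$. Averaging over $S$ and using \eqref{eq:avgD},
\[
  \E\Big\|\hat\mu-\sum_t\alpha_tm(\theta_t)\Big\|_1\le\frac{192}{\sqrt T}.
\]
Next, orthogonality of martingale increments gives $\E\|\sum_t\alpha_t(m(\theta_t)-P_t)\|_2^2\le\sum_t\alpha_t^2\le4/T$. Lastly, put $c_t=\alpha_t/t$, which is decreasing. By \eqref{eq:walk} and summation by parts,
\[
  \sum_t\alpha_t(\mu^*-P_t)=c_TX_{T+1}-c_sX_s+\sum_{t>s}(c_{t-1}-c_t)X_t.
\]
The absolute values of the coefficients add up to $2c_s\le16/T^2$, and $\E\|X_t\|_2\le\sqrt{2T^3}$ for $t\le T+1$ by \eqref{eq:energy}. So this vector has expected $\ell_2$-norm $O(1/\sqrt T)$. The triangle inequality and $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_2$ finish the proof.
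\end{proof}

The next lemma cuts the actions at a large gap in their scores. A similar cut appears in the bit-complexity analysis of \citet[Appendix~D]{schwarz2026a}.

\begin{lemma}\label{lem:fastbias}
Let $L=\log(d/\lambda)$. For every $\mu\in M$, we have $\|\mu^*-\mu\|_1\le2\|\tilde\mu-\mu\|_1+2\lambda(1+d^2L)$.
\end{lemma}
\begin{proof}
One of the $d+1$ intervals $(kL,(k+1)L]$, $0\le k\le d$, contains no coordinate of $\theta^*$. Let $B$ be the set of actions whose scores lie above it. If $S$ meets $B$, then $\pi_{\theta^*}(S)$ puts mass at most $de^{-L}=\lambda$ outside $B$. Therefore
\[
  \mu^*(B)\ge\Pr(S\cap B\ne\varnothing)-\lambda\ge\mu(B)-\lambda.
\]
The coordinates of $\tilde\mu-\mu^*=\lambda\theta^*$ sum to zero. They are positive on $B$ and at most $\lambda dL$ elsewhere. Adding the positive ones,
\[
  \tfrac12\|\tilde\mu-\mu^*\|_1\le\tilde\mu(B)-\mu^*(B)+\lambda d^2L\le\tfrac12\|\tilde\mu-\mu\|_1+\lambda(1+d^2L).
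\]
The claim follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By \eqref{eq:split} and Lemma~\ref{lem:fastbias}, $\SPR(\hat\mu_1,\hat\mu_2)\le Z+O(K^2\log(KT)/\sqrt T)$, where
\[
  Z=\epsilon+\sum_{i=1}^2\big(\|\hat\mu_i-\mu^*_i\|_1+2\|\tilde\mu_i-\bar\mu_i\|_1\big)\ge0.
\]
Lemma~\ref{lem:fastnoise} and the estimates in the proof of Theorem~\ref{thm:main} give $\E Z=O(\sqrt{K\log K/T})$. This proves the bound in expectation, and Markov's inequality for $Z$ proves the probability bound.

For the lower bound, give each player two actions that are always available, and let $u_1(1,\cdot)=1$ and $u_1(2,\cdot)=0$. Then $\SPR(\hat\mu_1,\hat\mu_2)=\hat\mu_1(2)$. For player~1, the coordinates of $\theta^*$ sum to zero, so $\theta^*=(y,-y)$ and
\[
  \mu^*(2)=\frac1{1+e^{2y}}=\tilde\mu(2)+\lambda y.
\]
If $y\ge\frac18\log T$, the last expression is at least $\log T/(8\sqrt T)$. Otherwise, the middle expression is at least $1/(2T^{1/4})\ge\log T/(8\sqrt T)$. By Lemma~\ref{lem:fastnoise}, $\E\hat\mu_1(2)\ge(\frac18\log T-O(1))/\sqrt T$.
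\end{proof}

\end{document}
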